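\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{examp}[theo]{Example}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Del Pezzo surfaces of degree 1 and anticanonical curves]{The inverse Galois problem for del Pezzo surfaces of degree 1 via anticanonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

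\begin{abstract}
Using extensive computer searches, Karras classified the finite fields over which 85 of the 112 types of del Pezzo surfaces of degree 1 occur. We prove this classification by hand, by restricting line bundles to anticanonical curves. The original statement needs two corrections: type 8 also occurs over $\bF_7$, and the Bertini pair of types 15 and 85 also occurs over $\bF_3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

A del Pezzo surface of degree 1 is a smooth projective geometrically integral surface $X$ with $-K_X$ ample and $K_X^2=1$. Up to the sign of the form, the orthogonal complement of $K_X$ in the geometric Picard group is the root lattice $E_8$. If the ground field is $\bF_q$, Frobenius acts on this lattice through an element $w$ of the Weyl group $W=W(E_8)$. The conjugacy class of $w$ is the \emph{type} of $X$. The inverse Galois problem, which goes back to Manin \cite[Chapter IV]{Manin}, takes the following form here.

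\begin{question}
Over which finite fields does a given type occur?
\end{question}

In degree at least 2 the answer is due to Trepalin \cite{Trepalin} and to Loughran and Trepalin \cite{LT}. In degree 1, Banwait, Fit\'e and Loughran \cite{BFL} found the possible traces of Frobenius and showed that every type occurs for large $q$. Trip \cite{Trip} studied minimal conic bundles and blow-ups of the plane. Karras \cite[Theorem 1.2]{K1} gave an answer for 85 of the 112 types, and returned to the other 27 in \cite{K2}.

This article gives a short proof of the theorem on the 85 types, in corrected form. The types are numbered in the order of Carter's list \cite{Carter}, as in \cite[Table II]{K1}.

\begin{theo}\label{main}
Each of the types below occurs over $\bF_q$ exactly for the stated values of $q$.
\begin{enumerate}
\item For $q=16$ and $q\ge19$: types $1$, $83$.
\item For $q\ge11$: types $2$, $52$.
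\item For $q\ge7$: types $3$, $4$, $5$, $8$, $16$, $28$, $90$.
\item For $q\ge5$: types $7$, $19$, $54$.
\item For $q\ge4$: types $6$, $9$, $10$, $14$, $29$, $31$, $34$, $41$, $64$, $103$.
\item For $q\ge3$: types $11$, $12$, $13$, $15$, $17$, $18$, $20$, $21$, $23$, $24$, $25$, $26$, $32$, $33$, $38$, $45$, $49$, $51$, $53$, $56$, $59$, $60$, $62$, $65$, $67$, $71$, $74$, $82$, $85$, $87$, $91$, $94$, $102$.
\item For all $q$: types $22$, $27$, $30$, $35$, $36$, $37$, $39$, $40$, $44$, $46$, $47$, $48$, $50$, $55$, $57$, $61$, $63$, $70$, $72$, $73$, $78$, $79$, $80$, $81$, $88$, $95$, $97$, $101$.
\end{enumerate}
\end{theo}

\begin{rema}
The statement in \cite[Theorem 1.2]{K1} excludes type 8 over $\bF_7$ and types 15 and 85 over $\bF_3$. These exclusions are false. In \S\,\ref{sec: equations} we give equations for counterexamples, which can be checked independently of our proof, and explain why the searches in \cite{K1} miss them. Every other assertion of that theorem is contained in Theorem \ref{main}.
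\end{rema}

The proof rests on one observation. A surface of type $w$ exists over $\bF_q$ if and only if there is a homomorphism from $E_8$ to the group of a Weierstrass cubic over $\bF_q$ which turns $w$ into Frobenius and kills no root. To construct a surface we need only one such cubic, and we are free to choose its trace. Conversely, a surface supplies $q+1$ such cubics, and the sum of their traces is determined by $w$. This gives the obstructions.

\begin{rema}
The proof in \cite{K1} uses the classification in degree 2, results on full del Pezzo surfaces, a computer-generated list of examples, and exhaustive searches through more than $10^8$ equations. We need none of these.

Describing a rational surface by restriction to an anticanonical curve is a classical idea, see Looijenga \cite{Looijenga} and Harbourne \cite{Harbourne}. Shioda \cite{Shioda} and McMullen \cite{McMullen} use points on a cuspidal cubic for related constructions, and so does \cite[\S\,5.2]{BFL}. The closest result is \cite[Theorem A]{K2}. It is the cuspidal case of our Proposition \ref{criterion}(2), and our descent argument is the same. In \cite{K2} it is applied to the other 27 types, while the 85 types are taken from \cite{K1}. Cuspidal cubics would not suffice for us: by Lemma \ref{cyclic} they miss type 1 over $\bF_{19}$, for instance.

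Two of our obstructions also have precedents. Li \cite{Li} applies the Hasse bound to the members of the anticanonical pencil. Lemma \ref{line} is a variant of the count of singular fibres of a conic bundle used in \cite{Trepalin, Trip}.
\end{rema}

In \S\,\ref{sec: foundations} we collect facts on cubic curves and prove the criterion. Theorem \ref{main} is proved in \S\,\ref{sec: igp}.

\section{Foundations on anticanonical curves}\label{sec: foundations}

We write $\Lambda$ for the positive definite lattice $E_8$ and $R$ for its set of roots. A \emph{subsystem} is a subset $S\subseteq R$ with $S=R\cap\bZ S$. The $d$th cyclotomic polynomial is $\Phi_d$. For the standard facts on del Pezzo surfaces we refer to \cite[Chapter IV]{Manin} and \cite{Demazure}.

\subsection{Groups of cubic curves}\label{sec: cubics}

\begin{defi}
A \emph{cubic group} over $\bF_q$ is the group $G$ of smooth $\overline{\bF}_q$-points of a Weierstrass cubic $C$ over $\bF_q$, together with its Frobenius $F$. Its \emph{trace} is $a=q+1-\#C(\bF_q)$. We put
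\[G_d=\ker\Phi_d(F),\qquad n_d=\#G_d,\qquad m_d=\text{the odd part of }n_d.\]
\end{defi}

A cubic group is an elliptic curve, the split torus $T^+$ (with $a=1$), the non-split torus $T^-$ (with $a=-1$), or $\Ga$ (with $a=0$). The Hasse bound $a^2\le4q$ holds in every case. Replacing $F$ by $-F$ gives another cubic group, the \emph{twist}.

The group $G$ is torsion and all the maps $F^k-1$ are surjective. In particular $\#\ker(F^k-1)=\prod_{d\mid k}n_d$. We have $n_d=q^{\deg\Phi_d}$ for $\Ga$ and $n_d=|\Phi_d(\pm q)|$ for $T^\pm$. For an elliptic curve $n_d=|\Phi_d(\pi)|^2$, where $\pi^2-a\pi+q=0$. Thus
\begin{equation}\label{orders}
n_1=q+1-a,\qquad n_3=(q-1)^2+(1+a)(q+a),\qquad n_4=(q-1)^2+a^2,
\end{equation}
and $n_2$, $n_6$ arise from $n_1$, $n_3$ by changing the sign of $a$.

We use the following part of the theorems of Waterhouse \cite{Waterhouse} and R\"uck \cite{Rueck}.

\begin{theo}
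If $a$ is prime to $q$ and $a^2\le4q$, there is an elliptic curve of trace $a$ over $\bF_q$ whose group of rational points is cyclic. There are also elliptic curves of traces $0,\pm2$ over $\bF_2$ and $\bF_4$, of traces $0,\pm3$ over $\bF_3$, and of traces $0,\pm4$ over $\bF_8$.
\end{theo}

We denote such a curve by $C_a$. Two groups will cover all but a few small fields.

\begin{defi}
The \emph{standard group} $U^-$ is $T^-$ for even $q$ and $C_{-1}$ for odd $q$. The standard group $U^+$ is its twist.
\end{defi}

\begin{lem}\label{standard}
Let $m$ be the odd one of the numbers $q-1$ and $q$.
\begin{enumerate}
\item The pair $(n_1,n_2)$ is $(m+2,m)$ for $U^-$ and $(m,m+2)$ for $U^+$. The groups $G_1$ and $G_2$ are cyclic.
\item For both groups $m_4\ge5$ and $m_8>1$. If $q\ge4$, then $m_4\ge17$.
\item The number $n_3(U^+)=n_6(U^-)$ is $q^2+q+1$ for even $q$ and $q^2+3$ for odd $q$. Its odd part is $3$ for $q=3$ and at least $7$ otherwise. Its prime-to-$3$ part is at least $17$ for $q\ge5$.
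\item For $q\ge3$ the number $n_3(U^-)$ is not a power of $3$.
\end{enumerate}
\end{lem}

\begin{proof}
This follows from the formulas above. For (1), note that the $p$-part of a finite subgroup of an elliptic curve in characteristic $p$ is cyclic. For (2) and odd $q$, Frobenius has order 3 on the 2-torsion, so $n_4$ and $n_8$ are odd. For (3) and (4), the numbers $q^2\pm q+1$ and $q^2+3$ are divisible neither by 8 nor by 9, and $n_3(U^-)=(q-1)^2$ is even for odd $q$.
\end{proof}

For tori we also use Zsigmondy's theorem \cite{Zsigmondy}.

\begin{theo}\label{zsigmondy}
If $d\ge3$ and $(q,d)\ne(2,6)$, then $\Phi_d(q)$ has a prime factor $\ell\equiv1\pmod d$.
\end{theo}

\subsection{Periods}\label{sec: periods}

\begin{defi}
Let $w\in W$, let $S$ be a $w$-stable subsystem, and let $G$ be a cubic group. A homomorphism $\varphi\colon\bZ S\to G$ is \emph{equivariant} if $\varphi w=F\varphi$, and \emph{regular} if it kills no root of $S$. A \emph{period on $S$} is a regular equivariant homomorphism. For $S=R$ we call it a \emph{period of $w$}.
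\end{defi}

\begin{prop}\label{criterion}
Let $w\in W$.
\begin{enumerate}
\item If $X$ is a surface of type $w$ over $\bF_q$, then the $q+1$ members $C$ of $|-K_X|$ defined over $\bF_q$ are Weierstrass cubics, and $w$ has a period in the group of each of them. Their traces satisfy
\begin{equation}\label{trace}
\sum_C a(C)=-q\tr(w\mid\Lambda).
\end{equation}
\item If $w$ has a period in some cubic group over $\bF_q$, then type $w$ occurs over $\bF_q$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $-K_X$ is ample and $K_X^2=1$, every member $C$ is a geometrically integral curve of arithmetic genus 1, smooth at the base point $O$ of the pencil. Restriction gives an equivariant map $\varphi\colon\Lambda\to\Pic^0(\overline C)=G$. For a root $\alpha$, the class $\alpha-K_X$ is that of a $(-1)$-curve $E$, which meets $C$ in the point $\varphi(\alpha)$. This point is not $O$, since otherwise the member of the pencil through a second point of $E$ would meet $E$ twice. So $\varphi$ is regular.

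Each rational point other than $O$ lies on exactly one of the $q+1$ curves, whence $\#X(\bF_q)=1+\sum_C(q-a(C))$. Weil's formula \cite[Theorem 23.1]{Manin} says that $\#X(\bF_q)=q^2+(1+\tr w)q+1$. This gives \eqref{trace}.

(2) Let $N=\bZ K\oplus\Lambda$ be the Picard lattice in degree 1, with its usual basis $L_0,\dots,L_8$. Extend the period to $r\colon N\to\Pic(\overline C)$ by sending $-K$ to the class of the origin. Then $rw=Fr$. Embed $\overline C$ in $\bP^2$ by the degree 3 class $r(L_0)$, and let $p_i$ be the smooth point of class $r(L_i)$. Two equal points, three on a line, six on a conic, or eight on a cubic singular at one of them would put a root in the kernel of $r$. So the points are in general position. Their blow-up $Y$ is a del Pezzo surface over $\overline{\bF}_q$, with a marking $\mu\colon N\simeq\Pic(Y)$ and an anticanonical copy of $\overline C$ whose restriction map is $r$.

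Any marked del Pezzo surface containing $\overline C$ as an anticanonical curve with restriction map $r$ is isomorphic to $(Y,\mu)$, as one sees by contracting $L_1,\dots,L_8$. The Frobenius conjugate of $(Y,\mu)$ contains $\overline C$ with restriction map $Fr=rw$. By the same argument it is therefore isomorphic to $(Y,\mu w)$. If $w^n=1$, both marked surfaces are defined over $\bF_{q^n}$. Marked surfaces have no non-trivial automorphisms, so the isomorphism is defined over $\bF_{q^n}$ and satisfies the cocycle condition. Galois descent yields a surface of type $w$ over $\bF_q$.
\end{proof}

The first part of the next lemma is a standard fact about alcoves. Recall that the Coxeter numbers of $A_k$, $D_4$, $E_6$, $E_7$, $E_8$ are $k+1$, 6, 12, 18, 30.

\begin{lem}\label{cyclic}
An irreducible subsystem with Coxeter number $h$ has a regular homomorphism to $\bZ/n$ if and only if $n\ge h$. There is no regular homomorphism from $A_4$ to $(\bZ/2)^2$, and none from $D_6$ to $(\bZ/3)^2$.
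\end{lem}

\begin{proof}
If $n\ge h$, take the height modulo $n$. Conversely, lift a regular homomorphism to $\lambda\colon\bZ S\to\bZ$. The affine Weyl group moves $\lambda/n$ into the open fundamental alcove. There each simple root has value at least $1/n$, while the highest root, of height $h-1$, has value less than 1. So $n\ge h$.

A regular homomorphism on $A_4$ requires five distinct elements. One from $D_6$ to $(\bZ/3)^2$ would extend to $\bZ^6$ and give six elements that are distinct up to sign, but there are only five.
\end{proof}

\section{The inverse Galois problem}\label{sec: igp}

\subsection{Proof structure}\label{sec: structure}

A period of $w$ in $G$ is a period of $-w$ in the twist of $G$. Hence $w$ and its \emph{Bertini twist} $-w$ occur over the same fields, and the 85 types reduce to 48. A class in $W$ is determined by its characteristic polynomial and its number of fixed roots \cite{Carter, Urabe}. These two invariants identify all the representatives and twists below.

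We construct periods for 25 of the 48 types in \S\,\ref{sec: signed}, for 8 in \S\,\ref{sec: rotations}, and for 15 in \S\,\ref{sec: simple}. In each table, one column gives a group that works for all $q$ from some point on, and the last column treats smaller fields. The non-existence statements are proved in \S\,\ref{sec: nonexistence}.

\subsection{Signed permutations}\label{sec: signed}

In the usual coordinates, $R$ consists of the \emph{integral} roots $\pm e_i\pm e_j$ and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. The signed permutations with an even number of sign changes lie in $W$. A cycle of length $k$ is written $k$ or $\bar k$, according to whether its $k$th power is $1$ or $-1$. If all cycles are positive and of even length, the symbol $(\dots)''$ denotes the conjugate of an ordinary permutation by a single sign change.

\begin{defi}
An \emph{octuple} for a signed permutation $w$ consists of points $x_1,\dots,x_8\in G$ of odd order such that $x_i\ne\pm x_j$ for $i\ne j$, and $Fx_i=\varepsilon x_j$ whenever $we_i=\varepsilon e_j$.
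\end{defi}

An octuple defines an equivariant map $\varphi(v)=\sum v_ix_i$ on $\Lambda$, where we halve within the points of odd order. It kills no integral root. Often nothing more has to be checked.

\begin{lem}\label{automatic}
Suppose $w$ has a power $u$ such that $u=\bar1^21^6$, or $u=(2^4)''$, or $u^2=\bar1^41^4$. Then every octuple for $w$ defines a period.
\end{lem}

\begin{proof}
The kernel of $\varphi$ is $u$-stable. Suppose it contains a non-integral root $\beta$. In the first case $\beta-u\beta$ is an integral root. In the second, the parity condition gives $\beta\cdot u\beta=\pm1$, so $\beta\mp u\beta$ is an integral root. In the third, $u$ acts as $\bar2^2$ on the four coordinates negated by $u^2$, so $(1+u)(1-u^2)\beta$ is twice an integral root. None of these vectors is killed by $\varphi$.
\end{proof}

Finding an octuple is a matter of counting. Frobenius permutes the pairs $\pm x$ of non-zero points of odd order in signed cycles. By inclusion and exclusion, the numbers of points in cycles of each kind are as follows.
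\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l@{\qquad}c|l}
1&m_1-1&\bar1&m_2-1\\
2&(m_1-1)(m_2-1)&\bar2&m_4-1\\
3&m_1(m_3-1)&\bar3&m_2(m_6-1)\\
4&(m_1m_2-1)(m_4-1)&\bar4&m_8-1\\
8&(m_1m_2m_4-1)(m_8-1)&6&(m_1m_3-1)(m_2m_6-1)-(m_1-1)(m_2-1)
\end{array}
\]
A cycle of length $k$ uses $2k$ of these points. In addition, the point $0$ can serve once as a cycle $1$ or $\bar1$. For example, $\bar2^21^4$ has an octuple as soon as $m_1\ge7$ and $m_4\ge9$. The curve $C_{-3}$ over $\bF_3$ has $m_1=7$ and $m_4=13$, so type 15 occurs over $\bF_3$.

Lemma \ref{automatic} applies to every $w$ in Table \ref{tab: signed}. The fourth column gives sufficient values of $m_1$ and $m_2$. The other values $m_d$ needed for the count come from Lemma \ref{standard} or are shown in the last column. This proves existence for these 21 types.

\begin{table}[H]
\centering\small
\caption{Types obtained by counting}\label{tab: signed}
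\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cclcll}
\toprule
Type&Twist&$w$&$(m_1,m_2)\ge$&Group&Smaller $q$\\
\midrule
3&28&$\bar1^2\,1^6$&$(11,5)$&$U^-$, $q\ge9$&7: $C_{-3}$;\ \ 8: $C_{-4}$\\
7&54&$\bar2\,\bar1\,1^5$&$(9,3)$&$U^-$, $q\ge7$&5: $C_{-3}$ ($m_4=25$)\\
9&9&$(2^4)''$&$(5,5)$&$U^-$, $q\ge5$&4: $C_0$\\
10&41&$3\,\bar1^2\,1^3$&$(5,5)$&$U^+$, $q\ge5$&4: $C_0$ ($m_3=13$)\\
12&32&$2\,\bar2\,\bar1\,1^3$&$(5,3)$&$U^-$, $q\ge3$&\\
15&85&$\bar2^2\,1^4$&$(7,1)$&$U^-$, $q\ge5$&3: $C_{-3}$;\ \ 4: $C_{-2}$ (both $m_4=13$)\\
19&19&$\bar2\,\bar1^3\,1^3$&$(7,5)$&$U^-$, $q\ge5$&\\
20&20&$2^2\,\bar2\,\bar1\,1$&$(5,3)$&$U^-$, $q\ge3$&\\
21&65&$3\,\bar2\,\bar1\,1^2$&$(3,3)$&$U^+$, $q\ge3$&\\
25&56&$2\,\bar2^2\,1^2$&$(3,3)$&$U^-$, $q\ge4$&3: $\Ga$ ($m_4=9$)\\
26&67&$\bar4\,\bar1\,1^3$&$(5,3)$&$U^-$, $q\ge3$&\\
27&55&$\bar3\,\bar2\,1^3$&$(5,1)$&$U^-$, $q\ge3$&2: $C_{-2}$ ($m_4=5$, $m_6=13$)\\
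30&48&$3^2\,\bar1^2$&$(1,3)$&$U^+$, $q\ge4$&2: $C_2$ ($m_3=13$);\ \ 3: $\Ga$ ($m_3=9$)\\
33&45&$3\,2\,\bar2\,\bar1$&$(3,3)$&$U^+$, $q\ge3$&\\
34&34&$2^2\,\bar2^2$&$(5,3)$&$U^-$, $q\ge4$&\\
35&35&$(4^2)''$&$(5,1)$&$U^-$, $q\ge3$&2: $C_{-2}$ ($m_4=5$)\\
39&39&$(6\,2)''$&$(3,3)$&$U^+$, $q\ge3$&2: $C_0$ ($m_3=m_6=3$)\\
44&44&$\bar4\,2\,\bar1\,1$&$(3,3)$&$U^-$, $q\ge3$&2: $C_0$ ($m_8=25$)\\
47&88&$\bar4\,\bar2\,1^2$&$(3,1)$&$U^-$, $q\ge2$&\\
62&62&$\bar4\,2\,\bar2$&$(3,3)$&$U^-$, $q\ge3$&\\
63&63&$(8)''$&$(1,1)$&$U^-$, $q\ge2$&\\
\bottomrule
\end{tabular}
\end{table}

For four more types we choose the octuple explicitly.

\begin{lem}\label{four}
Types $5$ and $8$ occur for $q\ge7$, type $14$ for $q\ge4$, and type $17$ for $q\ge3$. So do their respective twists $16$, $8$, $29$ and $24$.
\end{lem}

\begin{proof}
Let $P$ and $Q$ denote generators of $G_1$ and $G_2$ when these groups are cyclic. We have to show that $\sum\pm x_i\ne0$ whenever the number of minus signs is even.

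\emph{Type $5$, $w=1^4\,\bar1^2\,2$.} In $U^-$ take $(P,2P,3P,4P,0,Q,P+Q,P-Q)$. The $G_2$-component of a signed sum is $\pm Q$ or $\pm3Q$, which is not zero.

\emph{Type $8$, $w=1^4\,\bar1^4$.} Use $U^-$ for $q\ge9$ and $C_0$ for $q=8$. In the latter case $G_1$ and $G_2$ have order 9, and are cyclic because $3\nmid q-1$. Take $(P,2P,3P,4P,Q,2Q,3Q,-4Q)$. The even number $\pm1\pm2\pm3\pm4$ is divisible by an odd $n\ge9$ only for the signs $\pm(+,-,-,+)$. So a vanishing sum has an odd number of minus signs.

For $q=7$ use the Fermat cubic. Its rational points are its nine flexes, so $G_1=(\bZ/3)^2$ and $n_2=7$. Take $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)\in G_1$, followed by $0,Q,2Q,3Q$. Then $\pm x_1\pm x_2$ has two non-zero coordinates and $\pm x_3\pm x_4$ has one, so no signed sum vanishes.

\emph{Type $14$, $w=\bar3\,\bar1\,1^4$.} Use $U^-$ for $q\ge5$, and $C_{-2}$ for $q=4$, where $(n_1,n_2,n_6)=(7,3,27)$. Since $m_6>3\ge\#(G_2\cap G_6)$, there is $y\in G_6\setminus G_2$ of odd order. Take $(y,Fy,F^2y,Q,0,P,2P,3P)$. As $y-Fy+F^2y=0$, the component of a signed sum in $\ker(F^3+1)$ is $\pm Q$ or $\pm2F^iy\pm Q$, which is not zero.

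\emph{Type $17$, $w=3\,2\,\bar1^2\,1$.} Use $U^+$. Since $m_1,m_3>1$ and no group is a union of two proper subgroups, $\ker(F^3-1)$ contains a point $y\notin G_1\cup G_3$ of odd order. Take $(y,Fy,F^2y,P+Q,P-Q,Q,2Q,0)$. If a non-integral root $\beta$ is killed, then neither $\beta-w^2\beta$ nor $\beta-w^3\beta$ is an integral root. This forces $\beta_1=\beta_2=\beta_3$ and $\beta_4=-\beta_5$. But then $2\varphi(\beta)\in G_1\oplus G_2$ has first component $\pm\Phi_3(F)y\ne0$.
\end{proof}

\subsection{Rotations of order three and a reflection}\label{sec: rotations}

The remaining constructions pass to a smaller root system.

\begin{lem}\label{reduction}
Let $S$ be a $w$-stable subsystem, let $g\in\bZ[t]$, and put $S'=S\cap\ker g(w)$. Suppose that $\psi\colon\bZ S\to G$ is equivariant, that it kills no root of $S\setminus S'$, and that $g(F)$ is injective on its image. If $S'$ has a period in $G$, then so does $S$.
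\end{lem}

\begin{proof}
The subsystem $S'$ is parabolic, so $\bZ S/\bZ S'$ is free and the period extends to a homomorphism $\varphi$ on $\bZ S$. If $w^n=1$, the operator $\chi\mapsto F\chi-\chi w$ on $\Hom(\bZ S/\bZ S',G)$ divides $F^n-1$ and is therefore surjective. Subtracting a preimage of $F\varphi-\varphi w$, we may assume that $\varphi$ is equivariant.

The images of $\varphi$ and $\psi$ generate a finite $F$-stable group. Write it as $B_0\oplus B_1$, with $g(F)$ nilpotent on $B_0$ and invertible on $B_1$. Then $\varphi(S')\subseteq B_0$ and $\psi(S)\subseteq B_1$. So the sum of $\psi$ and the $B_0$-component of $\varphi$ is a period on $S$.
\end{proof}

Fix a subsystem $A_2^4$. Identify each of its four weight lattices with $\bZ[\omega]$, where $\omega$ is a primitive cube root of unity. The roots of each $A_2$ are the unit multiples of $1-\omega$. Any other root projects to each plane as $0$ or a unit. Units have square length $\frac23$, so exactly three of its projections are units. The first three planes span an $E_6$, so we may assume that $(1,1,1,0)$ is a root. Inner products with it are integers. Hence the projections to the first three planes of a root outside $A_2^4$ are, up to order,
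\begin{equation}\label{glue}
\pm(\omega^b,\omega^c,\omega^d)\qquad\text{or}\qquad(\omega^b,-\omega^c,0).
\end{equation}

For $0\le j\le3$ and $k\in\{0,1\}$, let $w$ act as $\omega$ on the first $j$ planes, composed with the reflection in a root $\delta$ of the fourth plane if $k=1$. Its Carter symbol is $A_2^j\times A_1^k$. Let $S'$ be the system of fixed roots, and $h$ the Coxeter number of its components.

\begin{lem}\label{rotations}
Let $H$ be the prime-to-$3$ part of $G_3$. Suppose that $G_1$ has an element of order at least $h$, that $m_2>1$ if $k=1$, and that $\#H\ge1,2,8,17$ for $j=0,1,2,3$ respectively. Then $w$ has a period in $G$.
\end{lem}

\begin{proof}
Regard $H$ as a $\bZ[\omega]$-module through $F$, so that $1-\omega$ is invertible on it. Choose $x_1,\dots,x_j\in H$ in turn so that $\psi(v)=\sum_{i\le j}v_ix_i$ is non-zero on every root with $(v_1,\dots,v_j)\ne0$. We must avoid one value for $x_1$, at most $1+6$ values for $x_2$, and by \eqref{glue} at most $1+3+3+9$ values for $x_3$. If $k=1$, add to $\psi$ the map $v\mapsto(v\cdot\delta)Q$, where $0\ne Q\in G_2$ has odd order. As $G_2\cap G_3=0$, the resulting map kills only fixed roots, and $F-1$ is injective on its image. Now apply Lemma \ref{reduction} with $g=t-1$, and Lemma \ref{cyclic} to $S'$.
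\end{proof}

By Lemma \ref{standard} and \eqref{orders}, the groups in Table \ref{tab: rotations} satisfy these hypotheses.

\begin{table}[H]
\centering\small
\caption{The types $A_2^j\times A_1^k$}\label{tab: rotations}
\begin{tabular}{cccccll}
\toprule
Type&Twist&$(j,k)$&$S'$&$h$&Group&Smaller $q$\\
\midrule
1&83&$(0,0)$&$E_8$&30&$U^-$, $q\ge29$&23, 25, 27: $C_{q-29}$\\
2&52&$(0,1)$&$E_7$&18&$U^-$, $q\ge17$&11: $C_{-6}$;\ \ 13, 16: $C_{-5}$\\
4&90&$(1,0)$&$E_6$&12&$U^-$, $q\ge11$&7, 8, 9: $C_{-5}$ ($n_3=28,37,48$)\\
6&64&$(1,1)$&$A_5$&6&$U^-$, $q\ge5$&4: $C_{-2}$ ($n_3=7$)\\
11&91&$(2,0)$&$A_2^2$&3&$U^+$, $q\ge5$&4: $C_1$ ($n_3=19$)\\
18&71&$(2,1)$&$A_2$&3&$U^+$, $q\ge5$&4: $C_1$\\
31&103&$(3,0)$&$A_2$&3&$U^+$, $q\ge5$&4: $C_1$\\
53&82&$(3,1)$&$\emptyset$&1&$U^+$, $q\ge5$&3: $C_2$ ($n_3=19$);\ \ 4: $C_1$\\
\bottomrule
\end{tabular}
\end{table}

The table leaves out four of the cases claimed in Theorem \ref{main}.

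\begin{lem}
Type $1$ occurs over $\bF_{16}$ and $\bF_{19}$. Types $11$ and $18$ occur over $\bF_3$.
\end{lem}

\begin{proof}
The quadratic form $\frac12v\cdot v$ on $\Lambda/2\Lambda$ vanishes on a subspace of dimension 4, and this subspace contains no root. The quotient map to $(\bZ/2)^4\simeq\Ga(\bF_{16})$ is a period of type 1.

The curve $y^2=x^3-1$ over $\bF_{19}$ has $G_1\simeq(\bZ/2)^2\times\bZ/7$. Map $\Lambda$ to the first factor with kernel $D_4\oplus D_4$. Map it to the second by extending the height modulo 7 from this sublattice of index 4. The result is regular.

The curve $y^2=x^3-x$ over $\bF_3$ has $F^2=-3$ and $n_3=7$, and both $G_1$ and $G_2$ equal its 2-torsion. Three distinct non-zero points with sum zero define a map on $\bZ[\omega]$ which kills no unit and no root. On the first two planes use $z,Fz,F^2z$ with $0\ne z\in G_3$. On a fixed plane use the three points of order 2. On a reflected plane use $z',Fz',-z'-Fz'$ with $z'$ of order 4. The sum of the four maps is equivariant. A root outside $A_2^4$ involves exactly one of the first two planes or exactly one of the last two. So the 7-part or the 2-part of its image is non-zero.
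\end{proof}

\subsection{Simple eigenvalues}\label{sec: simple}

The next lemma adapts the familiar use of Zsigmondy primes to find regular elements in finite tori.

\begin{lem}\label{remove}
Let the characteristic polynomial of $w$ on a stable subsystem $S$ be $\Phi_d\cdot g$ with $\Phi_d\nmid g$. Suppose $n_d$ has a prime factor $\ell\ge7$ that does not divide the order of $w$. If $S'=S\cap\ker g(w)$ has a period in $G$, then so does $S$.
\end{lem}

\begin{proof}
Let $M$ be a simple $\bF_\ell[F]$-submodule of $G_d$. The polynomials $\Phi_d$ and $g$ are coprime modulo $\ell$, and $\Phi_d$ is separable modulo $\ell$. So $g(F)$ is injective on $M$, and $M$ occurs exactly once in the semisimple $w$-module $\bZ S/\ell\bZ S$. Let $\psi\colon\bZ S\to M$ be the projection, and let $L$ be spanned by the roots that it kills.

The discriminant of a root lattice of rank at most 8 is not divisible by $\ell^2$. Hence $L/\ell L$ embeds in $\bZ S/\ell\bZ S$. It lies in the kernel of the projection, so it does not contain $M$. Thus $\Phi_d$ does not divide the characteristic polynomial of $w$ on $L$, and $g(w)L=0$. Now Lemma \ref{reduction} applies.
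\end{proof}

We call this step \emph{removing} $\Phi_d$. We use it for $d\in\{3,5,6,7,9,12\}$, and the order of $w$ will have a prime factor greater than 5 only when $d=7$. For a torus, Theorem \ref{zsigmondy} therefore supplies the prime $\ell$, except when $q=2$ and $(G,d)$ is $(T^+,6)$ or $(T^-,3)$.

Each $w$ in Table \ref{tab: simple} is a product of two commuting elements. The first is a Coxeter element of $A_4$, $A_6$ or $E_6$, or the element $E_6(a_1)$ with characteristic polynomial $\Phi_9$. Removing the factors of its characteristic polynomial leaves the orthogonal subsystem $S'=A_k$, whose $k+1$ coordinates are permuted by the second element. Any $k+1$ distinct points of $G$ that $F$ permutes in the same way define a period on $S'$. The group $G$ has $n_1$ points of degree 1, $n_1(n_2-1)$ of degree 2 and $n_1(n_3-1)$ of degree 3. This is enough in every row.

\begin{table}[H]
\centering\small
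\caption{Types obtained by removing simple factors}\label{tab: simple}
\begin{tabular}{cclcclll}
\toprule
Type&Twist&Carter symbol&$d$&$S'$&Cycles&Group&Smaller $q$\\
\midrule
13&94&$A_4$&5&$A_4$&$1^5$&$T^-$, $q\ge4$&3: $C_{-1}$ ($n_5=55$)\\
22&70&$A_4\times A_1$&5&$A_4$&$2\,1^3$&$T^-$, $q\ge3$&2: $C_0$ ($n_5=11$)\\
36&46&$A_4\times A_1^2$&5&$A_4$&$2^2\,1$&$T^-$, $q\ge3$&2: $C_0$\\
37&97&$A_4\times A_2$&5&$A_4$&$3\,1^2$&$T^-$, $q\ge2$&\\
57&81&$A_4\times A_2\times A_1$&5&$A_4$&$3\,2$&$T^+$, $q\ge2$&\\
40&95&$A_6$&7&$A_1$&$1^2$&$T^-$, $q\ge2$&\\
61&79&$A_6\times A_1$&7&$A_1$&$2$&$T^+$, $q\ge2$&\\
50&101&$E_6(a_1)$&9&$A_2$&$1^3$&$T^-$, $q\ge2$&\\
73&78&$E_6(a_1)\times A_1$&9&$A_2$&$2\,1$&$T^+$, $q\ge2$&\\
49&102&$E_6$&12, 3&$A_2$&$1^3$&$T^-$, $q\ge3$&\\
72&80&$E_6\times A_1$&12, 3&$A_2$&$2\,1$&$T^+$, $q\ge2$&\\
\bottomrule
\end{tabular}
\end{table}

The following lemma completes the existence part of Theorem \ref{main}.

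\begin{lem}\label{A5}
Types $23$, $38$, $60$, $87$ and their twists $59$, $38$, $74$, $51$ occur for $q\ge3$.
\end{lem}

\begin{proof}
Let $c$ be the cyclic permutation of $e_1,\dots,e_6$. Its fixed roots form a system $A_2\times A_1$ with $A_1=\{\pm(e_7-e_8)\}$. Let $\rho$ and $s$ be Coxeter elements of these two factors. The four types are those of $c$, $cs$, $c\rho$ and $c\rho s$. Use $T^+$ for $q\ge4$, and $C_0$ for $q=3$, where $n_1=n_2=4$ and $n_3=n_6=7$.

Removing $\Phi_6$ leaves the roots with $v_1-v_4=v_5-v_2=v_3-v_6$. They form a system $D_4\times A_2'$, where $A_2'$ is spanned by $e_7-e_8$ and $\frac12\sum(-1)^ie_i$, and $D_4$ contains the above $A_2$. On $A_2'$ the element $-w$ acts as a transposition or trivially. As $n_1,n_2\ge3$, three suitable points of the twist of $G$ give a period on $A_2'$.

For $c$ and $cs$, the characteristic polynomial on $D_4$ is $\Phi_3\Phi_1^2$. Removing $\Phi_3$ leaves the fixed $A_2$, which has a period since $n_1\ge3$. For $c\rho$ and $c\rho s$ it is $\Phi_3^2$. Then $D_4$ spans a free $\bZ[\omega]$-module of rank 2, and its 24 roots are the generators of four direct summands of rank 1. Of the $n_3^2$ equivariant maps, at most $1+4(n_3-1)$ kill a root. Since $n_3>3$, one of them is regular.
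\end{proof}

\subsection{Non-existence}\label{sec: nonexistence}

Besides \eqref{trace} and Lemma \ref{cyclic}, we need two constraints on periods.

\begin{lem}\label{line}
Let a signed permutation $w$ have $c_1$ cycles of length $1$ and $c_2$ cycles of length $2$, of either sign. If $w$ has a period $\varphi$ in $G$, then $c_1\le q+1$ and $c_2\le\frac12(q^2-q)$. If $c_1=q+1$, then $G$ is an elliptic curve.
\end{lem}

\begin{proof}
For $v=\pm e_i$ put $x(v)=\varphi(v-e_1)$. The maps
\[\iota(z)=-z-\varphi(2e_1),\qquad F'(z)=Fz+\varphi(we_1-e_1)\]
of $G$ commute, and they satisfy $\iota x(v)=x(-v)$ and $F'x(v)=x(wv)$. By regularity, the points $x(e_i)$ lie in eight distinct $\iota$-orbits. These are permuted by $F'$ as the coordinates are by $w$.

Each $\iota$-orbit fixed by $(F')^k$ contributes 2 to the total number of solutions of the two equations $(F')^kz=z$ and $(F')^kz=\iota z$. So there are $\frac12\bigl(\#\ker(F^k-1)+\#\ker(F^k+1)\bigr)$ such orbits. This number is $q^k+1$ for an elliptic curve and $q^k$ otherwise. Take $k=1,2$.
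\end{proof}

\begin{lem}\label{three}
Let $\varphi$ be a period on $S$. Suppose that $w^3=1$ on $S$, and that the fixed space of $w$ in the span of $S$ is spanned by a subsystem $A_2\subseteq S$. If $n_1=3$, then $\varphi(S)\subseteq G_3$.
\end{lem}

\begin{proof}
Three roots of $A_2$ with sum zero map to non-zero elements of $G_1\simeq\bZ/3$ with sum zero, hence to the same element. So $\varphi$ kills their differences, which generate three times the weight lattice of $A_2$. For $v\in S$, the vector $\Phi_3(w)v$ is three times the projection of $v$ to that weight lattice. Thus $\Phi_3(F)\varphi(v)=0$.
\end{proof}

\begin{prop}
No type in Theorem \ref{main} occurs for a value of $q$ other than those stated.
\end{prop}

\begin{proof}
Suppose a surface of type $w$ exists over $\bF_q$. A \emph{fibre} will mean one of the $q+1$ cubic groups of Proposition \ref{criterion}(1), with its period $\varphi$. By \eqref{trace} the fibres have average trace $-q\tr(w)/(q+1)$.

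\smallskip
\emph{Step 1: counting cycles.} Types 1, 2 and 4 are represented by $1^8$, $2\,1^6$ and $3\,1^5$. With these and the representatives from \S\,\ref{sec: signed}, Lemma \ref{line} excludes
\begin{itemize}
\item types 1, 3, 8 for $q\le5$,
\item types 2, 5, 7, 19 for $q\le4$,
\item types 4, 9, 10, 14, 34 for $q\le3$,
\item types 12, 15, 20, 25, 26, 33, 62 for $q=2$.
\end{itemize}

\smallskip
\emph{Step 2: types $1$, $2$, $4$, $6$, $13$.} Here $\tr w=8,6,5,3,3$. A fibre whose trace is at most the average violates the Hasse bound for type 1 with $7\le q\le13$, for type 2 with $q=5,7,8$, and for type 4 with $q=5$. For type 1 and $q=17$, such a fibre has $a=-8$. Then $G_1\simeq\bZ/26$, against Lemma \ref{cyclic}. For type 6 and $q\le3$ it has $a=-q$, so $G_2=0$. But $w$ negates a root, whose image must be a non-zero point of $G_2$.

For type 4 and $q=4$, all five fibres have trace $-4$, hence trace 8 over $\bF_{16}$. Applied to $w^2$ over $\bF_{16}$, formula \eqref{trace} and the Hasse bound give $-80\ge5\cdot8-12\cdot8$, which is false. For type 13 and $q=2$, all three fibres have trace $-2$, hence trace 0 over $\bF_4$. In the same way we get $-12\ge-2\cdot4$, which is false.

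For type 2 and $q=9$, the ten traces are at least $-6$ and have sum $-54$, so they lie in $[-6,0]$. The fixed $E_7$ maps regularly to $G_1$. If $a>-6$, then $9\le n_1\le15$, and Lemma \ref{cyclic} leaves only $G_1\simeq\bZ/2\times\bZ/6$, with $a=-2$. But a sum of ten numbers from $\{-6,-2\}$ is divisible by 4.

\smallskip
\emph{Step 3: type $5$ over $\bF_5$.} Let $w$ be the product of the reflections in
\[\alpha_1=e_5+e_6,\qquad\alpha_2=e_5-e_6,\qquad\alpha_3=e_7-e_8.\]
Since $\tr w=2$, some fibre $G$ has $a\ge-1$, so $n_1\le7$. Let $\varphi$ be any period of $w$ in $G$, and keep the notation from the proof of Lemma \ref{line}. We have $F'=F$, and $x(e_1),\dots,x(e_4)$ lie in four distinct $\iota$-orbits in $G_1$. One of these orbits is a single point, that is, $\varphi(2e_i)=0$ for some $i\le4$. After renumbering we may take $i=1$, so that $\iota=-1$.

An abelian group of order at most 7 has at most four classes up to sign, so $x(e_1),\dots,x(e_4)$ exhaust $G_1/{\pm}$. As $F$ fixes at most six classes of $G/{\pm}$, the points $x(e_5)$ and $x(e_6)$ represent the only two fixed classes outside $G_1$. They are negated by $F$ and lie outside $G_1$, so they are not 2-torsion. Therefore the classes up to sign of
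\[\varphi(\alpha_1)=x(e_5)+x(e_6)\qquad\text{and}\qquad\varphi(\alpha_2)=x(e_5)-x(e_6)\]
are distinct, and they form an unordered pair that depends only on $G$.

The $\alpha_i$ are the outer nodes of a diagram $D_4$ with central node $e_8-e_5$. Its triality extends to an element of $W$, which permutes the $\alpha_i$ cyclically and commutes with $w$. Composing $\varphi$ with its powers gives further periods in $G$. So the three classes $\pm\varphi(\alpha_i)$ are pairwise distinct and all belong to one pair, which is absurd.

\smallskip
\emph{Step 4: type $31$ over $\bF_3$.} Since $\tr w=-1$, some fibre has $a\le0$. The subsystem $E_6=R\cap\ker\Phi_3(w)$ maps regularly to $G_3$, so $n_3>7$ by Lemma \ref{cyclic}. By \eqref{orders} and $n_3(T^-)=7$, this leaves $G=\Ga$. Then Lemma \ref{three} gives $\varphi(R)\subseteq G_3\simeq(\bZ/3)^2$, against Lemma \ref{cyclic}.

\smallskip
\emph{Step 5: the remaining types over $\bF_2$.} For types 11, 18, 31 and 53, base change to $\bF_8$ gives type 1 or 2. For type 17, base change to $\bF_4$ gives type 4. These were excluded in Step 2. We are left with types 21, 23, 38, 49, 51 and 60. The cubic groups over $\bF_2$ have the following invariants, and $G_1$ is always cyclic.
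\[
\begin{array}{c|cccccccc}
&C_{-2}&C_{-1}&T^-&C_0&\Ga&T^+&C_1&C_2\\\hline
n_1&5&4&3&3&2&1&2&1\\
n_3&1&1&3&3&4&7&7&13\\
n_6&13&7&7&3&4&3&1&1
\end{array}
\]

For type 21 we have $c_1=3$, so all fibres are elliptic by Lemma \ref{line}. As $\tr w=1$, one of them has $a<0$, hence $G_3=0$. But $\Phi_3(w)$ kills a root.

For type 60 we have $\tr w=-1$, so some fibre has $a>0$. Since $w$ fixes a root, $n_1>1$ and the fibre is $C_1$. As $w^2$ is of type 31, there is an $E_6$ killed by $\Phi_3(w^2)$. It maps regularly to a group of order $n_3n_6=7$, against Lemma \ref{cyclic}.

For types 23, 38, 49 and 51 there is a stable $D_4$ on which $w$ has characteristic polynomial $\Phi_3\Phi_1^2$ and fixes an $A_2$. For 23 and 38 we saw this in the proof of Lemma \ref{A5}. Types 49 and 51 lie in $W(E_6)$, with characteristic polynomials $\Phi_3\Phi_{12}$ and $\Phi_3\Phi_6^2$ on $E_6$. The involution in $\langle w\rangle$ has four eigenvalues $-1$, so it is $-1$ on a $D_4\subset E_6$, and we take the orthogonal $D_4$.

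The fixed $A_2$ forces $n_1\ge3$. If $n_1=3$, then $\varphi(D_4)\subseteq G_3\simeq\bZ/3$ by Lemma \ref{three}. If $n_1>3$, then $n_3=1$ and $\varphi(D_4)\subseteq\ker(F^3-1)=G_1$. In both cases $D_4$ maps regularly to a cyclic group of order less than 6, against Lemma \ref{cyclic}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Equations for the corrected cases}\label{sec: equations}

The following surfaces in $\bP(1,1,2,3)$, with coordinates $s,t,x,y$, are not needed for the proof. They confirm the two corrections without the use of periods.

\begin{examp}
Over $\bF_7$, the surface
\[y^2=x^3+2(s^6+s^3t^3-t^6)\]
is smooth, because the sextic is squarefree. It contains the $(-1)$-curves
\[(x,y)=(-t^2,\ 3s^3+5t^3)\qquad\text{and}\qquad(x,y)=\bigl(-(s-t)^2,\ s^3+3s^2t+2st^2+5t^3\bigr).\]
Multiplying $x$ and $s$ by cube roots of unity and $y$ by $\pm1$ gives $6+18$ such curves over $\bF_7$. So $w$ fixes at least 24 roots. The substitution $(s,t,x)\mapsto(t,-s,-x)$ negates the right-hand side. Hence the surface is isomorphic to its Bertini twist, and $\tr w=0$. The only class with these two properties is type 8.

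The search over $\bF_7$ in \cite[\S\,3.4]{K1} runs through normal forms of a non-zero quartic coefficient of $x$. In this example that coefficient is zero.
\end{examp}

\begin{examp}
Over $\bF_3$, consider
\[y^2=x^3-(s^2+t^2)^2x-(s^2+t^2)(s^4-s^3t+st^3+t^4).\]
With $u,v=s\pm it$ and $i^2=-1$, this reads $y^2=x^3-u^2v^2x+(1+i)u^5v+(1-i)uv^5$, from which smoothness is easily checked. The four members of the pencil defined over $\bF_3$ are all $y^2=x^3-x-1$, of trace 3. Over $\bF_9$ they again have trace 3, the two members with $uv=0$ are cuspidal, and the other four have trace $-3$. By \eqref{trace}, $\tr w=-4$ and $\tr w^2=0$. The classes of trace $-4$ are 28, 54, 84 and 85, and their squares have traces 8, 4, $-4$ and 0. So the surface has type 85, and its twist has type 15.

The base point is the only rational point of this surface; compare the similar surface found by Li \cite{Li}. In the appendix of \cite{K1}, the normal form over $\bF_3$ for equations with no $x^2$-term always has the further rational point $(1:0:0:0)$. It therefore does not cover this example.
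\end{examp}

\begin{thebibliography}{99}

\bibitem{BFL} B.~Banwait, F.~Fit\'e and D.~Loughran, \emph{Del Pezzo surfaces over finite fields and their Frobenius traces}, Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 35--60.

\bibitem{Carter} R.~W.~Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{Demazure} M.~Demazure, \emph{Surfaces de Del Pezzo II--V}, S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

\bibitem{Harbourne} B.~Harbourne, \emph{Blowings-up of $\bP^2$ and their blowings-down}, Duke Math. J. \textbf{52} (1985), 129--148.

\bibitem{K1} L.~Karras, \emph{On the inverse Galois problem for del Pezzo surfaces of degree 1}, arXiv:2604.02036 (2026).

\bibitem{K2} L.~Karras, \emph{Del Pezzo surfaces of degree 1 over finite fields}, arXiv:2612.39525 (2026).

\bibitem{Li} S.~Li, \emph{Rational points on del Pezzo surfaces of degree 1 and 2}, arXiv:0904.3555 (2009).

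\bibitem{Looijenga} E.~Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. \textbf{114} (1981), 267--322.

\bibitem{LT} D.~Loughran and A.~Trepalin, \emph{Inverse Galois problem for del Pezzo surfaces over finite fields}, Math. Res. Lett. \textbf{27} (2020), 845--853.

\bibitem{Manin} Yu.~I.~Manin, \emph{Cubic forms}, 2nd ed., North-Holland, 1986.

\bibitem{McMullen} C.~T.~McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. IH\'ES \textbf{105} (2007), 49--89.

\bibitem{Rueck} H.-G.~R\"uck, \emph{A note on elliptic curves over finite fields}, Math. Comp. \textbf{49} (1987), 301--304.

\bibitem{Shioda} T.~Shioda, \emph{An infinite family of elliptic curves over $\mathbb{Q}$ with large rank via N\'eron's method}, Invent. Math. \textbf{106} (1991), 109--119.

\bibitem{Trepalin} A.~Trepalin, \emph{Del Pezzo surfaces over finite fields}, Finite Fields Appl. \textbf{68} (2020), 101741.

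\bibitem{Trip} M.~T.~Trip, \emph{Existence of minimal del Pezzo surfaces of degree 1 with conic bundles over finite fields}, arXiv:2603.20054 (2026).

\bibitem{Urabe} T.~Urabe, \emph{Calculation of Manin's invariant for Del Pezzo surfaces}, Math. Comp. \textbf{65} (1996), 247--258.

\bibitem{Waterhouse} W.~C.~Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\bibitem{Zsigmondy} K.~Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
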